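\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\heat}{(\partial_t-\Delta)}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\RePart}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\area}{area}

\title{Quadratic forms and almost isoclinic Lagrangian mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lee and Wang recently proved long-time existence and convergence for the mean
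curvature flow of asymptotically conical, uniformly almost isoclinic Lagrangians
in $\C^n$ in three cases, by three different methods.
We give one short proof that covers all three and removes the additional
hypotheses in odd dimensions.
It starts from the fact that the complex quadratic form $z_1^2+\cdots+z_n^2$ has
no nontrivial zero on an almost isoclinic plane.
Varying this form produces an estimate for chords and a family of convex
functions on the Lagrangian Grassmannian, and these yield a Liouville theorem for
ancient flows.
\end{abstract}
\maketitle

\section{\bf Introduction}

This paper concerns the mean curvature flow of Lagrangian submanifolds of $\C^n$
with almost isoclinic tangent planes.
The condition is due to Lee and Wang \cite{LW26a}.
It asks that the characteristic angles $\theta_1,\dots,\theta_n$ of each tangent
plane differ from one another by less than $\pi/2$, and it is measured by the
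isoclinicity function $\Lambda=\prod_{j<k}\cos(\theta_j-\theta_k)$.
The angles are free to drift together, so such a submanifold can spiral and need
not be a graph over any Lagrangian plane.

Many long-time existence theorems for Lagrangian mean curvature flow assume
either a graph whose potential satisfies a Hessian condition
\cite{SW02,CCH12,CCY13,TTW24} or a large symmetry group \cite{S20}.
In \cite[Theorems~1.1--1.3]{LW26b}, Lee and Wang showed that an asymptotically
conical, almost isoclinic Lagrangian with $\Lambda\ge c>0$ flows for all time and
flattens in each of three cases: (1) $n$ is even; (2) $n$ is odd, the Maslov
class vanishes, and $\Lambda\ge1/2$; (3) the Lagrangian is $SO(n)$-symmetric.
The first case rests on a Pfaffian inequality, the second on a pointwise
curvature estimate, and the third on a distance comparison for the profile curve.
The first and third also use a structure theorem for tangent flows and Brakke's
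regularity theorem.
Convergence is then reduced to a theory of entire graphical flows, developed in
the same paper.
Our purpose is to replace these arguments by a single one.

We follow the conventions of \cite{LW26b}.
Initial submanifolds are smooth, complete, connected, and immersed, and the cone
of an asymptotically conical Lagrangian is regular and special Lagrangian.
Uniqueness refers to flows whose second fundamental form $A$ is bounded on
compact time intervals.

\begin{thm}\label{thm:main}
Let $n\ge2$, and let $M\subset\C^n$ be an asymptotically conical, almost
isoclinic Lagrangian on which $\Lambda\ge c$ for some $c>0$.
Then $M$ is the initial value of a unique Lagrangian mean curvature flow $M_t$,
$0\le t<\infty$.
Every $M_t$ is embedded, and $t|A|^2$ is bounded.
The asymptotic cone of $M$ is a Lagrangian $n$-plane $P$, and $t^{-1/2}M_t$
converges to $P$ locally smoothly, with multiplicity one, as $t\to\infty$.
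\end{thm}

Theorem~\ref{thm:main} contains the three cases above.
For odd $n$, it shows that neither the bound $1/2$, nor the Maslov condition, nor
symmetry is needed.
The topological consequence in \cite{LW26b} extends accordingly.

\begin{cor}\label{cor:top}
Every $M$ as in Theorem~\ref{thm:main} is diffeomorphic to $\R^n$.
\end{cor}

Here is the plan of the proof.
The hypothesis implies that $q(z)=z_1^2+\cdots+z_n^2$, multiplied by a suitable
phase, has positive real part on each tangent plane.
We use the hypothesis only in this way, and we exploit the freedom to replace $q$
by other complex quadratic forms $Q$.
In Section~\ref{sec:pre}, we show that the volume of
$\{v\in T_pM_t:|Q(v)|\le1\}$ is a subsolution of the heat equation.
In Section~\ref{sec:chord}, a topological argument shows that the lower bound for
$|q|$ passes from tangent vectors to chords.
In Section~\ref{sec:long}, the chord estimate forces an ancient flow to have only
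one tangent plane at infinity.
Deforming $q$ to the form adapted to that plane then shows that the flow is flat,
whatever its multiplicity at infinity.
This gives the curvature estimate.
Convergence follows from the monotonicity formula in Section~\ref{sec:conv}.

No result of \cite{LW26a,LW26b} is used, but several ideas come from earlier
work.
Combining a convex function of the Gauss map with Huisken's monotonicity formula
and a blow-up is Wang's method \cite{W01,W03}.
It is also the method of \cite{TTW24} and of \cite{LW26b}, where $-\log\Lambda$
is the convex function.
The imaginary part of $q$ is, up to a factor, the tensor of Smoczyk and Wang
\cite{SW02}.
The case $n=2$ of Proposition~\ref{prop:null} is the covering argument of
\cite{LW26b}, which builds on \cite{W01}.
The proof of Proposition~\ref{prop:evol} is modeled on the relation between
invariant plurisubharmonic functions and convex functions on complexified
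symmetric spaces; see \cite{BHH03}.
Families of convex functions are used to shrink the image of a harmonic map in
\cite{HJW80,JXY12}.
Finally, Step~1 of Theorem~\ref{thm:liouville} is an elementary substitute for
the theory of varifolds with vanishing curvature \cite{Hu86}, which \cite{LW26b}
applies to tangent flows.

\subsection*{Disclosure of AI use}
This paper, including its proofs, was written by an AI system.

\section{\bf Preliminary}\label{sec:pre}

\subsection{Almost isoclinic planes and quadratic forms}

Let $\Lag(n)=U(n)/O(n)$ be the space of Lagrangian planes in $\C^n$, where
$n\ge2$ throughout.
If $L$ is almost isoclinic, then by definition some rotation $e^{-i\varphi}L$ is
the graph over $\R^n$ of a symmetric matrix with eigenvalues $\tan\theta_j$,
where
\[
-\tfrac\pi2<\theta_1\le\cdots\le\theta_n<\tfrac\pi2,\qquad
\theta_n-\theta_1<\tfrac\pi2,\qquad
\Lambda(L)=\prod_{j<k}\cos(\theta_j-\theta_k).
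\]
The definition in \cite{LW26a} also has an orientation condition, which we will
not need.

For a complex quadratic form $Q$ on $\C^n$, let $Q(\cdot,\cdot)$ be the
associated symmetric complex bilinear form, and let
$\|Q\|=\max_{|z|=1}|Q(z)|$.
The form $q(z)=\sum z_j^2$ has $\|q\|=1$.

\begin{definition}
For $L\in\Lag(n)$, set
\[
\kappa_Q(L)=\max_{\zeta\in\C,\ |\zeta|=1}\ \min_{v\in L,\ |v|=1}
\RePart\bigl(\zeta Q(v)\bigr).
\]
We call $Q$ \emph{definite} on $L$ if $\kappa_Q(L)>0$.
\end{definition}

The function $\kappa_Q(L)$ is continuous in $(Q,L)$.
It satisfies $|\kappa_Q-\kappa_{Q'}|\le\|Q-Q'\|$, and
$|Q(v)|\ge\kappa_Q(L)|v|^2$ for $v\in L$.
A form that is definite on some $L$ is nondegenerate.
Indeed, an orthonormal basis of $L$ is a complex basis of $\C^n$, and in it the
matrix of $\zeta Q$ is $X+iY$ with $X,Y$ real symmetric and $X>0$.

\begin{lemma}\label{lem:AI}
An almost isoclinic plane $L$ satisfies $\kappa_q(L)\ge\Lambda(L)$.
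\end{lemma}

\begin{proof}
Let $u_1,\dots,u_n\in\R^n$ be orthonormal eigenvectors of the graph matrix.
The vectors $e_j=e^{i(\varphi+\theta_j)}u_j$ form an orthonormal basis of $L$.
For $\zeta=e^{-i(2\varphi+\theta_1+\theta_n)}$ and a unit vector
$v=\sum x_je_j$,
\[
\RePart\bigl(\zeta q(v)\bigr)=\sum_j x_j^2\cos(2\theta_j-\theta_1-\theta_n)
\ge\cos(\theta_n-\theta_1)\ge\Lambda(L).\qedhere
\]
\end{proof}

\subsection{Asymptotically conical submanifolds and their flows}

A cone $\cC$ is regular if its link is a nonempty compact embedded submanifold of
the unit sphere.
An immersion $F\colon M\to\C^n$ is asymptotically conical with cone $\cC$ if it
maps the complement of a compact set diffeomorphically onto the graph of a normal
field $\sigma$ over $\cC\setminus\overline B_R$, where
$|\nabla^k\sigma|=O(|x|^{\beta-1-k})$ for some $\beta<2$ and all $k\ge0$.
In this case $F$ is proper, every $\nabla^kA$ is bounded, and the angle between
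$F(p)$ and $T_pM$ tends to zero at infinity.
Moreover, $M$ has \emph{bounded area ratios}: $\area(M\cap B_r(x))\le Cr^n$ for
all $x$ and $r$.

By a \emph{flow} we mean a smooth family of proper immersions $F_t$, with images
$M_t$, that solves $\partial_tF=H$ and has bounded $\nabla^kA$ (for each $k$) and
polynomial area growth on each compact time interval.
Its Gauss map is $\gamma(p,t)=T_pM_t$, and we regard functions on $\Lag(n)$ as
functions on a Lagrangian flow through $\gamma$.
We need four standard facts.

\smallskip\noindent
{\bf (F1) Monotonicity} \cite{H90,EH89}, \cite[Chapter~4]{E04}.
Let
\[
\Phi_{x_0,t_0}(x,t)=\bigl(4\pi(t_0-t)\bigr)^{-n/2}e^{-|x-x_0|^2/4(t_0-t)}.
\]
Suppose that $u\ge0$ is a $C^2$ function on a flow, that $u$, $\nabla u$,
$\nabla^2u$, and $\partial_tu$ grow at most polynomially, and that
$\heat u\le-g\le0$.
Then, for $t_1<t_2<t_0$,
\begin{equation}\label{eq:mono}
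\int_{M_{t_2}}u\,\Phi_{x_0,t_0}+\int_{t_1}^{t_2}\!\!\int_{M_t}g\,\Phi_{x_0,t_0}\,dt
\le\int_{M_{t_1}}u\,\Phi_{x_0,t_0}.
\end{equation}
Taking $x_0=F_{t_0}(p)$ and letting $t_2\nearrow t_0$ gives
\begin{equation}\label{eq:mean}
u(p,t_0)\le\int_{M_{t_1}}u\,\Phi_{x_0,t_0}.
\end{equation}
The maximum principle follows by applying \eqref{eq:mean} to
$(u-\sup_{M_{t_1}}u)_+^3$.
Also, \eqref{eq:mono} with $u=1$ shows that bounded area ratios persist, with a
constant independent of time.

\smallskip\noindent
{\bf (F2) Short-time existence.}
An asymptotically conical Lagrangian $M$ is the initial value of a Lagrangian
flow on a maximal interval $[0,T)$, and $A$ is unbounded if $T<\infty$.
The flow is unique by \cite[Theorem~1.1]{CY07}.

For $n\ge3$, see \cite[Section~4]{S20}.
In any dimension, one argues as for compact submanifolds.
The initial metric has bounded geometry, so Schauder theory solves the DeTurck
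system $\partial_tF=g^{ij}(F)\nabla^0_i\nabla^0_jF$ for the bounded unknown
$F-F_0$ on a short interval, where $\nabla^0$ is the initial connection.
The derivative estimates \cite[Theorem~3.2]{CY07} continue the solution while $A$
is bounded.
Properness and polynomial area growth persist because $F_t-F_0$ is bounded and
the area element decreases.
The Lagrangian condition persists by the maximum principle, since the K\"ahler
form satisfies $\heat|F_t^*\omega|^2\le C|A|^2|F_t^*\omega|^2$; see \cite{Sm96}
and \cite[Theorem~C]{W03}.

\smallskip\noindent
{\bf (F3) Compactness} \cite{CY07,CH10,Br15}.
A bound for $|A|$ on a time interval bounds every $\nabla^kA$ away from the
initial time.
A sequence of pointed flows with uniform bounds for $|A|$ and for the area
ratios, with base points in a bounded set, subconverges smoothly to a flow with
the same bounds.
Likewise, proper immersions with uniform bounds for the area ratios and for every
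$\nabla^kA$ subconverge locally smoothly to a proper immersion, possibly
disconnected.

\smallskip\noindent
{\bf (F4) The Gauss map} \cite[Theorem~A]{W03}.
The map $\gamma$ solves the harmonic map heat flow.
We use this in the following form.
At a point of a Lagrangian flow, let $U\in U(n)$ have as columns an orthonormal
tangent frame $e_1,\dots,e_n$.
The tensor $h_{ijk}=\langle A(e_i,e_j),Je_k\rangle$ is totally symmetric.
If $h_k$ is the matrix $(h_{ijk})_{i,j}$, then $s\mapsto Ue^{ish_k}\R^n$ is the
geodesic in $\Lag(n)$ with initial velocity $d\gamma(e_k)$.
Hence, for $f$ smooth near $\gamma$,
\begin{equation}\label{eq:gauss}
\heat f(\gamma)=-\sum_k\frac{d^2}{ds^2}\Big|_{s=0}f\bigl(Ue^{ish_k}\R^n\bigr).
\end{equation}

\subsection{Evolution equation}

We now attach a convex function to each quadratic form.
Let $dv$ be the uniform probability measure on the unit sphere
$\mathbb S^{n-1}\subset\R^n$.
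If $Q$ is definite on $L=U\R^n$, where $U\in U(n)$, define
\[
E_Q(L)=\int_{\mathbb S^{n-1}}|Q(Uv)|^{-n/2}\,dv.
\]
This is a smooth function on $\{\kappa_Q>0\}$, and $E_Q\le\kappa_Q^{-n/2}$.
By polar coordinates, $E_Q(L)$ is the volume of $\{v\in L:|Q(v)|\le1\}$ divided
by that of the unit ball.
The same interpretation gives
\begin{equation}\label{eq:change}
|\det g|\int_{\mathbb S^{n-1}}|Q(Ugv)|^{-n/2}\,dv=E_Q(U\R^n)
\qquad\text{for }g\in GL(n,\R).
\end{equation}

\begin{prop}\label{prop:evol}
For each $\delta>0$ there is $\eps=\eps(n,\delta)>0$ such that, if $\|Q\|\le1$,
then
\[
\heat E_Q\le-\eps|A|^2
\]
at every point of a Lagrangian mean curvature flow where $\kappa_Q\ge\delta$.
\end{prop}

\begin{proof}
Fix a real symmetric matrix $h$, and let $h^\circ$ be its trace-free part.
For small $w=a+is\in\C$, put
\[
e(w)=\int_{\mathbb S^{n-1}}|e^{\psi_v(w)}|\,dv,\qquad
\psi_v(w)=w\tr h-\tfrac n2\log Q(Ue^{wh}v).
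\]
By \eqref{eq:change} with $g=e^{ah}$, we have $e(a+is)=E_Q(Ue^{ish}\R^n)$, which
does not depend on $a$.
Thus $\partial_s^2e=(\partial_a^2+\partial_s^2)e$.
Since $\psi_v$ is holomorphic,
$(\partial_a^2+\partial_s^2)|e^{\psi_v}|=|\psi_v'|^2|e^{\psi_v}|$, and
$\psi_v'(0)=-n\,Q(Uh^\circ v,Uv)/Q(Uv)$.
So \eqref{eq:gauss} becomes
\[
\heat E_Q=-n^2\sum_k\int_{\mathbb S^{n-1}}
\frac{|Q(Uh_k^\circ v,Uv)|^2}{|Q(Uv)|^{2+n/2}}\,dv .
\]
Suppose that the right side is zero.
Taking $v$ to be an eigenvector of $h_k^\circ$ shows that its eigenvalue is zero.
Hence $h_{ijk}=a_k\delta_{ij}$ for some numbers $a_k$.
Choosing $j\ne k$ gives $a_k=h_{jjk}=h_{jkj}=0$.
The right side is therefore a negative definite quadratic form in the symmetric
tensor $(h_{ijk})$.
The uniform constant $\eps$ exists because the pairs $(Q,U)$ in question form a
compact set.
\end{proof}

The next lemma says that $E_Q$ blows up at the boundary of its domain.

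\begin{lemma}\label{lem:barrier}
For each $K$ there is $\delta(n,K)>0$ such that $\|Q\|\le1$, $\kappa_Q(L)>0$, and
$E_Q(L)\le K$ imply $\kappa_Q(L)\ge\delta(n,K)$.
\end{lemma}

\begin{proof}
Suppose not.
Restrict a sequence of counterexamples to orthonormal bases, multiply by phases,
and pass to a limit.
We obtain a form $S=X+iY$ on $\R^n$ with $X\ge0$, $|S(v)|\le|v|^2$, and
$\kappa_S(\R^n)=0$.
By Fatou's lemma, $|S|^{-n/2}$ is integrable on $\mathbb S^{n-1}$.

If $\ker X$ were zero, or if $Y$ were positive or negative definite on $\ker X$,
then $X+\eps Y=\RePart((1-i\eps)S)$ would be positive definite for some small
real $\eps$.
This contradicts $\kappa_S(\R^n)=0$.
So there is a unit vector $v_0\in\ker X$ with $Y(v_0)=0$, and
$S(v_0+y)=2iY(v_0,y)+S(y)$.
For small $r$, the set
\[
\{v_0+y:\ y\perp v_0,\ |y|\le r,\ |Y(v_0,y)|\le r^2\}
\]
has $(n-1)$-dimensional measure at least a fixed multiple of $r^n$, and
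$|S|\le3r^2$ on it.
The integral of $|S|^{-n/2}$ over its radial projection to the sphere is thus
bounded below independently of $r$.
These sets shrink to a point as $r\to0$, which contradicts integrability.
\end{proof}

From now on, $M$ is as in Theorem~\ref{thm:main}.

\begin{cor}\label{cor:preserve}
There is $\delta=\delta(n,c)\in(0,1]$ such that $\kappa_q\ge\delta$ on the
maximal flow $M_t$, $0\le t<T$, starting from $M$.
\end{cor}

\begin{proof}
Let $m(t)=\inf_{M\times[0,t]}\kappa_q$.
This function is continuous, because $|\partial_t\gamma|=|\nabla H|$ is bounded
on compact time intervals.
Lemma~\ref{lem:AI} gives $m(0)\ge c$.
If $m(t)>0$, then Proposition~\ref{prop:evol} and the maximum principle give
$E_q\le c^{-n/2}$ on $[0,t]$, and so $m(t)\ge\delta:=\delta(n,c^{-n/2})$ by
Lemma~\ref{lem:barrier}.
Thus $m$ never takes a value in $(0,\delta)$, and $m\ge\delta$ on $[0,T)$.
\end{proof}

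\section{\bf Chord estimate}\label{sec:chord}

This section transfers the lower bound for $|q|$ from tangent vectors to chords.
The model is the fact that two distinct points of a complete connected spacelike
hypersurface of Minkowski space are never null separated.
We begin with a qualitative statement, in which connectedness is essential.

\begin{prop}\label{prop:null}
Let $F\colon\Sigma\to\C^n$ be a proper Lagrangian immersion of a connected
manifold.
Suppose that $Q$ is definite on every tangent plane, and that
$|Q(F)|\ge\eps|F|^2$ outside a compact set for some $\eps>0$.
Then $Q(F(p)-F(p'))\ne0$ whenever $p\ne p'$.
\end{prop}

\begin{proof}
Recall that $Q$ is nondegenerate.
If $n=2$, write $Q=\ell_1\ell_2$ with complex linear functions $\ell_1,\ell_2$.
The hypotheses make each $\ell_j\circ F\colon\Sigma\to\C$ a proper local
diffeomorphism.
It is then a covering of $\C$, hence injective, and the claim follows.

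Let $n\ge3$.
The null cone $N=\{\nu\ne0:Q(\nu)=0\}$ is then a connected manifold.
Consider
\[
\Psi\colon\Sigma\times N\to\C^n,\qquad\Psi(p,\nu)=F(p)+\nu .
\]

\emph{Step 1: $\Psi$ is a submersion.}
Let $L=T_p\Sigma$.
Since $T_\nu N=\ker Q(\nu,\cdot)$, we must show that $Q(\nu,\cdot)$ maps $L$ onto
$\C$.
Choose a phase $\zeta$ such that the real form $b=\RePart(\zeta Q)$ is positive
definite on $L$.
It is negative definite on $iL$, so it has signature $(n,n)$ and is negative
definite on the $b$-orthogonal complement of $L$.
If $Q(\nu,L)$ were contained in a real line, then some $e^{is}\nu$ would lie in
this complement.
That is impossible, because $b(e^{is}\nu)=0$.

\emph{Step 2: for each $z\in\Omega:=\C^n\setminus F(\Sigma)$, the set
$Z_z=\{p\in\Sigma:Q(F(p)-z)=0\}$ is connected.}
The closed set $F(\Sigma)$ is the image of a manifold of codimension $n\ge3$.
By general position, $\Omega$ is dense, connected, and simply connected.
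By Step~1, $\Psi^{-1}(F(\Sigma))$ is also the image of a manifold of codimension
$n$, so $\Psi^{-1}(\Omega)$ is connected.

The map $\Psi\colon\Psi^{-1}(\Omega)\to\Omega$ is proper.
Indeed, let $z=F(p)+\nu$ range over a compact subset of $\Omega$.
Then $\nu$ stays away from $0$.
Also, $Q(F(p)-z)=0$ gives $|Q(F(p))|\le C(1+|F(p)|)$, which confines $p$, and
hence $\nu$, to a bounded set.
By Ehresmann's theorem, this proper submersion is a fiber bundle.
Its total space is connected and its base is simply connected, so its fibers are
connected.
The fiber over $z$ is homeomorphic to $Z_z$.

\emph{Step 3.}
Suppose that $p\ne p'$ and $Q(F(p)-F(p'))=0$, and put $z_0=F(p)$.
Since $Q$ is definite on $T_p\Sigma$, Taylor's theorem gives a small closed disc
$D$ around $p$, with $p'\notin D$, such that $Q(F-z_0)\ne0$ on $\partial D$.
Then $Z_z\cap\partial D=\emptyset$ for all $z$ in an open neighborhood $O$ of
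$z_0$.
By Step~1, the sets
\[
O_1=\Psi(\operatorname{int}D\times N)\qquad\text{and}\qquad
O_2=\Psi((\Sigma\setminus D)\times N)
\]
are open.
For small $\nu\in N$, the point $z_0+\nu$ lies in $O\cap O_1$.
It also lies in $O_2$: either $F(p')=z_0$ and $z_0+\nu=\Psi(p',\nu)$, or else
$z_0=\Psi(p',z_0-F(p'))$ itself belongs to the open set $O_2$.
Since $\Omega$ is dense, there is $z\in\Omega\cap O\cap O_1\cap O_2$.
The set $Z_z$ meets both sides of $\partial D$ and misses $\partial D$,
contradicting Step~2.
\end{proof}

Perturbing the form makes this quantitative.

\begin{cor}\label{cor:chord}
Let $\delta$ be as in Corollary~\ref{cor:preserve}.
Each $M_t$ is embedded, and any two of its points satisfy
\begin{equation}\label{eq:chord}
|q(x-x')|\ge\delta|x-x'|^2 .
\end{equation}
\end{cor}

\begin{proof}
The position vector of $M$ is asymptotically tangent, so
$\liminf|q(F_0)|/|F_0|^2\ge\delta$ at infinity.
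The same holds for $F_t$, because $F_t-F_0$ is bounded.
Hence Proposition~\ref{prop:null} applies to $F_t$ and every $Q$ with
$\|Q-q\|<\delta$.
The choice $Q=q$ shows that $F_t$ is injective.
If $z=x-x'$ violated \eqref{eq:chord}, then
\[
Q(v)=q(v)-\frac{q(z)}{|z|^4}\Bigl(\sum_j\bar z_jv_j\Bigr)^2
\]
would satisfy $\|Q-q\|<\delta$ and $Q(z)=0$, a contradiction.
\end{proof}

Inequality \eqref{eq:chord} survives translations, dilations, and limits.
We will use it only through the following lemma.

\begin{lemma}\label{lem:oneplane}
If a subset of $\C^n$ satisfies \eqref{eq:chord} and contains two affine
$n$-planes $x+L$ and $x'+L'$, then $L=L'$.
\end{lemma}

\begin{proof}
Let $W=L+L'$.
Apply \eqref{eq:chord} to $x+sv$ and $x'-sv'$, where $v\in L$ and $v'\in L'$, and
let $s\to\infty$.
This shows that $q$ has no zero on $W\setminus\{0\}$.
If $L\ne L'$, then $\dim W\ge n+1\ge3$, so $W\setminus\{0\}$ is simply connected
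and $W\cap iW$ contains some $w\ne0$.
The loop $s\mapsto e^{is}w$ is contractible in $W\setminus\{0\}$, yet its image
$e^{2is}q(w)$ winds twice around the origin.
\end{proof}

\section{\bf Long-time existence}\label{sec:long}

We first prove a Liouville theorem and then deduce the curvature estimate from
it.

\begin{thm}\label{thm:liouville}
Let $\Sigma_t$, $-\infty<t\le0$, be a Lagrangian flow with uniformly bounded area
ratios.
Suppose that, for some $\delta\in(0,1]$, every $\Sigma_t$ satisfies
$\kappa_q\ge\delta$ and \eqref{eq:chord}.
Then $A\equiv0$.
\end{thm}

\begin{proof}
Let $G\subset\Lag(n)$ be the closure of the Gauss image of the whole flow.
It is compact, and $\kappa_q\ge\delta$ on $G$.

\emph{Step 1: there is only one tangent plane at infinity.}
The function $E_q$ is positive and bounded.
So Proposition~\ref{prop:evol}, \eqref{eq:mono}, and the area bound give
\[
\int_{-\infty}^{-1}\int_{\Sigma_t}|A|^2\,\Phi_{0,0}\,dt<\infty .
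\]
Hence there are $t_j\to-\infty$ with
$|t_j|\int_{\Sigma_{t_j}}|A|^2\Phi_{0,0}\to0$.
The rescaled slices $\Sigma^j=|t_j|^{-1/2}\Sigma_{t_j}$ then satisfy
$\int_{\Sigma^j\cap B_R}|A|^2\to0$ for every $R$.
Push the area measure of $\Sigma^j$ forward to $\C^n\times G$ by position and
tangent plane.
After passing to a subsequence, these measures converge to a Radon measure $V$.

Let $f\ge0$ be continuous on $G$, and suppose that $f(\gamma)$ is a subsolution
as in (F1).
Apply \eqref{eq:mean} with initial time $t_j$, rescale, and let $j\to\infty$.
The area bound controls the Gaussian tails, so at every point of the flow
\begin{equation}\label{eq:infinity}
f(\gamma)\le(4\pi)^{-n/2}\int f(L)\,e^{-|x|^2/4}\,dV(x,L).
\end{equation}
Taking $f=1$ shows that $V\ne0$.

Next, fix $a\in\C^n$ and $\phi\in C_c^\infty(\C^n\times\Lag(n))$, and let $\pi_L$
denote orthogonal projection onto $L$.
On $\Sigma^j$,
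\[
\operatorname{div}\bigl(\phi(x,\gamma)\,\pi_\gamma a\bigr)
=\langle D_x\phi,\pi_\gamma a\rangle+O(|A|),
\]
where the error is supported in a fixed ball.
Integrating and letting $j\to\infty$ gives
$\int\langle D_x\phi,\pi_La\rangle\,dV=0$.
So $V$ is invariant under the maps $(x,L)\mapsto(x+s\pi_La,L)$, $s\in\R$.
Consequently, if $(x,L)\in\spt V$, then the projection of $\spt V$ to $\C^n$
contains $x+L$.
This projection consists of limits of points of $\Sigma^j$, so it satisfies
\eqref{eq:chord}.
By Lemma~\ref{lem:oneplane}, $V$ is supported on $\C^n\times\{P\}$ for a single
plane $P\in G$.

\emph{Step 2: if $\|Q\|\le1$ and $\min_G\kappa_Q>0$, then $E_Q\le E_Q(P)$ on
$G$.}
By Proposition~\ref{prop:evol}, the function $f=(E_Q-E_Q(P))_+^3$ gives a
subsolution.
It vanishes at $P$, so the right side of \eqref{eq:infinity} is zero.

\emph{Step 3: deforming the form.}
Write $P=U\R^n$ with $U\in U(n)$, and let $q_P(z)=q(U^{-1}z)$.
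Then $\|q_P\|=1$, and $q_P(v)=|v|^2$ on $P$.
Choose a phase $\zeta$ with $\RePart(\zeta q(v))\ge\delta|v|^2$ on $P$, and set
\[
Q_s=(1-s)\,\zeta q+s\,q_P,\qquad m(s)=\min_G\kappa_{Q_s},\qquad 0\le s\le1 .
\]
We have $\|Q_s\|\le1$ and $\kappa_{Q_s}(P)\ge\delta$, so
$E_{Q_s}(P)\le\delta^{-n/2}$.
Whenever $m(s)>0$, Step~2 and Lemma~\ref{lem:barrier} give
$m(s)\ge\delta(n,\delta^{-n/2})$, a positive bound independent of $s$.
Since $m$ is continuous and $m(0)>0$, it follows that $m(1)>0$.

Step~2 now gives $E_{q_P}\le E_{q_P}(P)=1$ on $G$.
On the other hand, $\|q_P\|=1$ implies $E_{q_P}\ge1$.
Thus $E_{q_P}$ is constant along the flow, and $A\equiv0$ by
Proposition~\ref{prop:evol}.
\end{proof}

\begin{cor}\label{cor:long}
The maximal flow starting from $M$ has $T=\infty$, and $t|A|^2$ is bounded on it.
\end{cor}

\begin{proof}
By (F2), it suffices to bound $t|A|^2$ on $M\times[0,T)$.
Suppose that it is unbounded.
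Take $T_j\nearrow T$ and points $(p_j,t_j)\in M\times[0,T_j]$ at which $t|A|^2$
is at least half of its supremum over $M\times[0,T_j]$.
With $\lambda_j=|A|(p_j,t_j)$, we have $\lambda_j^2t_j\to\infty$.
The flows
\[
\lambda_j\bigl(M_{t_j+\lambda_j^{-2}t}-F_{t_j}(p_j)\bigr),\qquad
-\tfrac12\lambda_j^2t_j\le t\le0,
\]
have $|A|\le2$ and uniformly bounded area ratios, and $|A|=1$ at $(p_j,0)$.
By (F3), they subconverge to an ancient Lagrangian flow that is not flat.
By Corollaries~\ref{cor:preserve} and~\ref{cor:chord}, the limit satisfies
$\kappa_q\ge\delta$ and \eqref{eq:chord}.
This contradicts Theorem~\ref{thm:liouville}.
\end{proof}

\section{\bf Convergence}\label{sec:conv}

It remains to identify the asymptotic cone and the limit of the flow.
The next lemma is the only place where we use that the cone is minimal.

\begin{lemma}\label{lem:cone}
The asymptotic cone $\cC$ of $M$ is a Lagrangian plane.
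\end{lemma}

\begin{proof}
As a limit of dilations of $M$, the cone satisfies \eqref{eq:chord}, and
$\kappa_q\ge\delta$ away from its vertex.
It is a static solution of the flow, so Proposition~\ref{prop:evol} gives
$\Delta E_q\ge\eps|A|^2$ on $\cC\setminus\{0\}$.
The function $E_q$ is homogeneous of degree zero, so integration over the link
yields $A=0$.
Hence $\cC$ is a union of Lagrangian planes, and by Lemma~\ref{lem:oneplane}
there is only one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:top}]
Existence, uniqueness, embeddedness, and the curvature bound are given by (F2)
and Corollaries~\ref{cor:chord} and~\ref{cor:long}.
Let $P$ be the plane of Lemma~\ref{lem:cone}.
Up to compact sets, $M$ is the graph of a smooth map $\sigma\colon P\to P^\perp$
whose derivative tends to zero at infinity.

Take any $t_j\to\infty$ and any $p_j\in M$, and consider the flows
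\[
M^j_t=t_j^{-1/2}\bigl(M_{t_jt}-F_0(p_j)\bigr).
\]
Up to sets of area $o(1)$, the initial slice $M^j_0$ is the graph of a map
$\sigma_j\colon P\to P^\perp$ with $\sigma_j(0)\to0$.
The derivatives $D\sigma_j$ are uniformly bounded and tend to zero in measure.
So the area measures of $M^j_0$ converge to that of $P$, with uniformly bounded
area ratios.
The coordinate functions solve the heat equation, so $|\pi_{P^\perp}x|^2$ is a
subsolution.
Applying \eqref{eq:mono} on $[0,1]$ to this function and to $1$ gives
\begin{equation}\label{eq:limit}
\lim_{j\to\infty}\int_{M^j_1}|\pi_{P^\perp}x|^2\,\Phi_{0,2}=0
\qquad\text{and}\qquad
\limsup_{j\to\infty}\int_{M^j_1}\Phi_{0,2}\le1 .
\end{equation}

Since $|H|\le Ct^{-1/2}$, the point of $M^j_1$ corresponding to $p_j$ stays in a
fixed ball.
By Corollary~\ref{cor:long} and (F3), every subsequence of $M^j_1$ has a further
subsequence that converges locally smoothly to a nonempty properly immersed
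submanifold.
The first part of \eqref{eq:limit} places this limit in $P$, so it is a union of
copies of $P$.
The second part allows only one copy.
Therefore $M^j_1\to P$ locally smoothly with multiplicity one.

Taking $p_j$ to be a fixed point proves that $t^{-1/2}M_t\to P$, which completes
the proof of Theorem~\ref{thm:main}.
Since the points $p_j$ were arbitrary, we also find that $T_pM_t\to P$ uniformly
in $p$ as $t\to\infty$.
For large $t$, the map $\pi_P\circ F_t\colon M\to P$ is thus a local
diffeomorphism.
It is proper, because $\pi_P\circ F_0$ is proper and $F_t-F_0$ is bounded.
Hence it is a covering of $P$, and so a diffeomorphism.
\end{proof}

\begin{thebibliography}{TTW24}

\bibitem[Br15]{Br15}
P.~Breuning, \emph{Immersions with bounded second fundamental form},
J. Geom. Anal. \textbf{25} (2015), 1344--1386.

\bibitem[BHH03]{BHH03}
D.~Burns, S.~Halverscheid, and R.~Hind, \emph{The geometry of Grauert tubes and
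complexification of symmetric spaces}, Duke Math. J. \textbf{118} (2003),
465--491.

\bibitem[CCH12]{CCH12}
A.~Chau, J.~Chen, and W.~He, \emph{Lagrangian mean curvature flow for entire
Lipschitz graphs}, Calc. Var. Partial Differential Equations \textbf{44} (2012),
199--220.

\bibitem[CCY13]{CCY13}
A.~Chau, J.~Chen, and Y.~Yuan, \emph{Lagrangian mean curvature flow for entire
Lipschitz graphs II}, Math. Ann. \textbf{357} (2013), 165--183.

\bibitem[CY07]{CY07}
B.-L.~Chen and L.~Yin, \emph{Uniqueness and pseudolocality theorems of the mean
curvature flow}, Comm. Anal. Geom. \textbf{15} (2007), 435--490.

\bibitem[CH10]{CH10}
J.~Chen and W.~He, \emph{A note on singular time of mean curvature flow},
Math. Z. \textbf{266} (2010), 921--931.

\bibitem[E04]{E04}
K.~Ecker, \emph{Regularity theory for mean curvature flow}, Birkh\"auser, Boston,
2004.

\bibitem[EH89]{EH89}
K.~Ecker and G.~Huisken, \emph{Mean curvature evolution of entire graphs},
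Ann. of Math. (2) \textbf{130} (1989), 453--471.

\bibitem[HJW80]{HJW80}
S.~Hildebrandt, J.~Jost, and K.-O.~Widman, \emph{Harmonic mappings and minimal
submanifolds}, Invent. Math. \textbf{62} (1980), 269--298.

\bibitem[H90]{H90}
G.~Huisken, \emph{Asymptotic behavior for singularities of the mean curvature
flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem[Hu86]{Hu86}
J.~E.~Hutchinson, \emph{Second fundamental form for varifolds and the existence
of surfaces minimising curvature}, Indiana Univ. Math. J. \textbf{35} (1986),
45--71.

\bibitem[JXY12]{JXY12}
J.~Jost, Y.~Xin, and L.~Yang, \emph{The regularity of harmonic maps into spheres
and applications to Bernstein problems}, J. Differential Geom. \textbf{90}
(2012), 131--176.

\bibitem[LW26a]{LW26a}
T.-K.~Lee and M.-T.~Wang, \emph{Almost isoclinic Lagrangian submanifolds},
arXiv:2608.14444.

\bibitem[LW26b]{LW26b}
T.-K.~Lee and M.-T.~Wang, \emph{Almost isoclinic Lagrangian mean curvature flow},
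arXiv:2611.36660.

\bibitem[Sm96]{Sm96}
K.~Smoczyk, \emph{A canonical way to deform a Lagrangian submanifold},
arXiv:dg-ga/9605005.

\bibitem[SW02]{SW02}
K.~Smoczyk and M.-T.~Wang, \emph{Mean curvature flows of Lagrangian submanifolds
with convex potentials}, J. Differential Geom. \textbf{62} (2002), 243--257.

\bibitem[S20]{S20}
W.-B.~Su, \emph{Mean curvature flow of asymptotically conical Lagrangian
submanifolds}, 2020.

\bibitem[TTW24]{TTW24}
C.-J.~Tsai, M.-P.~Tsui, and M.-T.~Wang, \emph{Mean curvature flows of two-convex
Lagrangians}, arXiv:2302.02512.

\bibitem[W01]{W01}
M.-T.~Wang, \emph{Deforming area preserving diffeomorphism of surfaces by mean
curvature flow}, Math. Res. Lett. \textbf{8} (2001), 651--661.

\bibitem[W03]{W03}
M.-T.~Wang, \emph{Gauss maps of the mean curvature flow}, Math. Res. Lett.
\textbf{10} (2003), 287--299.

\end{thebibliography}

\end{document}
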